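# A commutator proof that Spec does not extend to matrix rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proved that a set-valued functor extending the prime spectrum to all rings must assign the empty set to $M_n(\mathbb C)$ for $n\ge 3$. His proof rests on the Kochen–Specker theorem. We give a short, self-contained proof that uses no Kochen–Specker configuration and no geometry. The key fact is that, for $n\ge3$, an elementary matrix is a commutator of two others. The proof applies without change to $M_n(R)$ for every ring $R$.

## 1. Introduction

Rings and ring homomorphisms are unital.

**Theorem 1.** *Let $F$ be a contravariant functor from rings to sets whose restriction to commutative rings is naturally isomorphic to $\operatorname{Spec}$. Then $F(M_n(R))=\varnothing$ for every ring $R$ and every $n\ge3$.*

The case $R=\mathbb C$ is the main theorem of Reyes [12, Theorem 1.1]. The general case is due to Ben-Zvi, Ma and Reyes [2]. The conclusion can fail for $n=2$ [12, Proposition 3.5].

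### Previous proofs

The known proofs have two parts (see [2, 12] and the survey [13]).

The first part maps $F$ to a universal functor, the spectrum of prime partial ideals. A point of $F(M_n(R))$ then yields a *Kochen–Specker colouring*. This is a $\{0,1\}$-valued function on idempotents that takes the value $1$ exactly once on each finite orthogonal family with sum $1$.

The second part, which contains the difficulty, shows that no colouring exists.

- For $R=\mathbb C$, one quotes the Kochen–Specker theorem [6], whose original proof uses 117 vectors in dimension three. The smallest known uncolourable set in that dimension has 31 vectors (Conway and Kochen; see [11, p. 114]), and at least 24 are necessary [7].
- The simplest finite proof of that theorem known to me is Cabello's [4]. It combines three copies of the Yu–Oh configuration [14] into a set of 33 vectors with 14 bases, a set that Pavičić had generated earlier (see [10]). There are also proofs by the metric geometry of the sphere [1, 5].
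- For general $R$, self-adjoint matrices do not suffice, since the symmetric idempotents of $M_3(\mathbb Z)$ can be coloured. A separate uncolourability theorem for integer idempotents is therefore proved in [2].

### What is new

The statement of Theorem 1 is known. What is new, to the best of my knowledge, is the proof, and specifically the commutator argument in Step 2 below. We let $GL_n(R)$ act on the whole set $F(M_n(R))$ and show that this action is incompatible with the partition defined by the diagonal idempotents. This is simpler than the earlier proofs in three ways.

1. **There is no configuration to find or check.** The proof has no list of vectors, no counting and no case analysis. It uses no inner product, angle or root of unity.
2. **There is no auxiliary theory.** Partial algebras, Kan extensions and the reduction to $n=3$ all disappear, and no outside theorem is used.
3. **One argument covers all rings.** It gives the theorem of [12] and its strengthening in [2] together.

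Two ingredients have precedents. Testing $F$ on commutative rings of diagonal matrices comes from [12, 2]. The last step resembles the permutation argument of [12, Proposition 4.5]. Additive functions on non-self-adjoint idempotents were also studied earlier by Mushtari [9], whose results we do not use.

## 2. Proof of Theorem 1

Let $e_{ij}$ be the matrix units of $M_n(R)$. For $i\ne j$ put $t_{ij}=1+e_{ij}$, with inverse $1-e_{ij}$. We need three textbook facts (cf. [8, §5]), each a consequence of $e_{ab}e_{cd}=\delta_{bc}e_{ad}$.

- **(E1)** $t_{ab}$ commutes with $e_{cd}$ if $b\ne c$ and $a\ne d$.
- **(E2)** $t_{ij}=t_{ik}t_{kj}t_{ik}^{-1}t_{kj}^{-1}$ if $i,j,k$ are distinct. Indeed, $t_{ik}t_{kj}$ and $t_{ij}t_{kj}t_{ik}$ both equal $1+e_{ik}+e_{kj}+e_{ij}$.
- **(E3)** $t_{ij}t_{ji}^{-1}t_{ij}$ conjugates $e_{ii}$ to $e_{jj}$. Indeed, it equals $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in rows and columns $i,j$, and the identity elsewhere.

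### Step 1. A partition and a group action

For commutative $C$, identify $F(C)$ with $\operatorname{Spec}C$ by the given natural isomorphism. An element $a$ of any ring $A$ defines a homomorphism $\mathbb Z[T]\to A$, $T\mapsto a$, and hence a map $F(A)\to\operatorname{Spec}\mathbb Z[T]$. Let $D(a)\subseteq F(A)$ be the preimage of $\{\mathfrak p: T\notin\mathfrak p\}$. If $A$ is commutative, $D(a)$ is the usual set of primes not containing $a$. For every homomorphism $f\colon A\to B$, functoriality gives

$$D(f(a))=F(f)^{-1}\bigl(D(a)\bigr).\tag{1}$$

Put $X=F(M_n(R))$ and $X_i=D(e_{ii})$. Each prime ideal of $\mathbb Z^n$ omits exactly one of the $n$ standard idempotents. So (1), applied to the diagonal homomorphism $\mathbb Z^n\to M_n(R)$, gives

$$X=X_1\sqcup\dots\sqcup X_n.\tag{2}$$

Let $g\in GL_n(R)$ act on $X$ by the bijection $F(c_g)^{-1}$, where $c_g(a)=gag^{-1}$. This is a left action, and (1) gives

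$$gD(a)=D(gag^{-1}).\tag{3}$$

In particular, **if $g$ commutes with $e_{ii}$, then $gX_i=X_i$.**

### Step 2. The matrix $t_{ij}$ moves no point from $X_i$ to $X_j$

Fix $i\neq j$. Since $n\ge3$, we can choose a third index $k$. Put

$$t=t_{ij},\qquad Y=tX_i\cap X_j.$$

By (E1), $t$ stabilizes $X_l$ for every $l\ne i,j$. By (2), therefore, $tX_i\sqcup tX_j=X_i\sqcup X_j$. This gives two further descriptions of $Y$:

$$Y=tX_i\setminus X_i=X_j\setminus tX_j.\tag{4}$$

Now apply (E1) to each description.

- The matrix $t_{kj}$ commutes with $t$ and with $e_{ii}$, so it stabilizes $tX_i\setminus X_i$.
- The matrix $t_{ik}$ commutes with $t$ and with $e_{jj}$, so it stabilizes $X_j\setminus tX_j$.

Thus both matrices stabilize $Y$. So does their commutator, which is $t$ by (E2). Hence $Y=t^{-1}Y\subseteq X_i$. Since also $Y\subseteq X_j$, the set $Y$ is empty. By (4),

$$t_{ij}X_i\subseteq X_i\quad\text{and}\quad t_{ij}^{-1}X_j\subseteq X_j\qquad\text{for all } i\ne j.\tag{5}$$

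### Step 3. Conclusion

Let $i\ne j$. By (5), both $t_{ij}$ and $t_{ji}^{-1}$ map $X_i$ into itself. So (3) and (E3) give

$$X_j=t_{ij}t_{ji}^{-1}t_{ij}X_i\subseteq X_i.$$

As $X_i$ and $X_j$ are disjoint, $X_j$ is empty. This holds for every $j$, so $X=\varnothing$ by (2). $\qquad\blacksquare$

## 3. Two more known results from the same argument

Steps 2 and 3 use only (2) and (3), and only for idempotents. They therefore also prove the following, for every ring $R$ and every $n\ge3$.

**Corollary 2** ([2]). *The idempotents of $M_n(R)$ have no Kochen–Specker colouring.*

*Proof.* Let $X$ be the set of all colourings $v$. Put $D(e)=\{v:v(e)=1\}$ and $(gv)(e)=v(g^{-1}eg)$. Then (2) and (3) hold by definition, so $X=\varnothing$. $\blacksquare$

**Corollary 3** ([3] for $R=\mathbb C$, and [2] in general). *Let $F$ be a contravariant functor from rings to locales whose restriction to commutative rings is naturally isomorphic to the Zariski spectrum. Then $F(M_n(R))$ is the empty locale.*

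*Proof.* Define $D(a)$ as in Step 1, by pulling back an open. Frame homomorphisms preserve finite partitions, so (1)–(3) still hold. The $X_i$ lie in the Boolean algebra of complemented opens of $F(M_n(R))$, on which $GL_n(R)$ acts by automorphisms. Steps 2 and 3 use only Boolean operations and this action. They show that every $X_i$ is the bottom element, and hence so is their join, the top element. $\blacksquare$

## Appendix. The $C^*$-algebra analogue

Reyes also proves a companion to his main theorem for $C^*$-algebras. The commutator argument does not apply to it, because the $t_{ij}$ are not unitary. For completeness, we prove it by combining Step 1 with a rephrasing of Cabello's counting argument [4]. No novelty is claimed for the counting, and nothing above depends on this appendix.

**Theorem 4** ([12, Theorem 1.2]). *Let $F$ be a contravariant functor from unital $C^*$-algebras to sets whose restriction to commutative algebras is naturally isomorphic to the Gelfand spectrum $\operatorname{Max}$. Then $F(M_n(\mathbb C))=\varnothing$ for $n\ge3$.*

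*Proof.* A projection $p\in A$ defines a $*$-homomorphism $\mathbb C^2\to A$, $(\lambda,\mu)\mapsto\lambda p+\mu(1-p)$. Let $D(p)$ be the fibre of $F(A)\to\operatorname{Max}\mathbb C^2$ over the ideal $0\times\mathbb C$. Then (1) holds as before. Each orthogonal basis of $\mathbb C^n$ defines a $*$-homomorphism $\mathbb C^n\to M_n(\mathbb C)$. As in (2), the sets $D(p)$ of its $n$ rank-one projections partition $F(M_n(\mathbb C))$.

Suppose $x\in F(M_n(\mathbb C))$. Call a nonzero vector *marked* if $x\in D(p)$, where $p$ is the projection onto its span. Every orthogonal basis has exactly one marked vector. In particular, two orthogonal vectors are never both marked.

Renumber the coordinates so that the first standard basis vector is marked. Then every orthogonal basis of $\mathbb C^3\subseteq\mathbb C^n$ has exactly one marked vector, because the standard vectors that complete it are unmarked.

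Let $|a|=|b|=1$. The orthogonal bases

$$\{(1,a,0),\ (1,-a,0),\ (0,0,1)\},\qquad \{(1,0,b),\ (1,0,-b),\ (0,1,0)\}$$

show that $(1,\sigma a,0)$ and $(1,0,\tau b)$ are marked for some signs $\sigma,\tau$. Of the four vectors $(1,\pm a,\pm b)$, all except $(1,\sigma a,\tau b)$ are orthogonal to one of these two. So at most one of the four is marked.

Let $\omega$ be a primitive cube root of unity. By the previous paragraph, at most three of the twelve vectors

$$(1,\pm\omega^m,\pm\omega^{2m}),\qquad m=0,1,2,$$

are marked. But each of the four choices of signs gives an orthogonal basis of $\mathbb C^3$, so four of them are marked. This is a contradiction. $\blacksquare$
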